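\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\regret}{\mathsf{regret}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\textsc{TreeOCP}}
\allowdisplaybreaks

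\title{Sharp training-conditional regret for online conformal prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online conformal prediction under unknown drift, and measure a procedure by the cumulative gap between its training-conditional coverage and the nominal level $1-\alpha$. Liang, Ren and Chen found the minimax rate of this regret for independent data, up to logarithmic factors. We determine it up to a universal constant. For $\alpha\le 1/2$ and horizon $T$, it is $\min\{\alpha T,\sqrt{\alpha(N+1)T}\}$ under $N$ change points, and $\min\{\alpha T,\sqrt{\alpha T}+(\alpha V)^{1/3}T^{2/3}\}$ under cumulative variation $V$. A single procedure, which is told only $\alpha$, attains both rates.

These bounds follow from an oracle inequality that needs no independence. It shows that, for every segmentation of time, the procedure is within a constant factor of the best worst-case regret available to a method that knows the segmentation. The inequality extends to scores trained online by an arbitrary learning algorithm, with no stability or Lipschitz condition. We also compute the exact minimax regret, for a known segmentation and no features, of procedures that output unions of $K$ intervals. It does not depend on $K$.
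\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Conformal prediction converts any fitted model into prediction sets with finite-sample coverage, as long as the data are exchangeable \citep{vovk2005}. In a data stream whose distribution drifts, old observations may no longer be suitable for calibration, and the statistician must decide from the data when to discard them. This paper asks what that decision costs.

\subsection{Online conformal prediction}

At time $t$ a feature $X_t$ arrives, a set $\cC_t(X_t)\subseteq\R$ is announced, and the response $Y_t$ is revealed. Typically
\begin{equation}\label{eq:set}
\cC_t(x)=\{y:\ s_t(x,y)\le q_t\}
\end{equation}
for a score function $s_t$ and a threshold $q_t$. The aim is to keep the probability of $Y_t\in\cC_t(X_t)$, given the past, close to $1-\alpha$. The \emph{training-conditional regret} adds up the absolute deviations from this target over $t\le T$.

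\subsection{Prior guarantees and their limitations}

Adaptive conformal inference \citep{gibbs2021,angelopoulos2024} controls the long-run frequency of coverage. This allows over- and under-coverage to cancel, so it does not control the regret. \citet{liang2026} studied the regret under drift. For independent data and pretrained scores, their main theorem states that the procedure \textsc{DriftOCP} achieves
\begin{equation}\label{eq:prior}
\widetilde O\big(\sqrt{(N+1)T}\big)\qquad\text{and}\qquad \widetilde O\big(\sqrt T+V^{1/3}T^{2/3}\big)
\end{equation}
under $N$ change points and under cumulative variation $V$, respectively. Here $\widetilde O$ hides logarithmic factors. To our knowledge these are the best bounds available.

Several questions remain. The lower bounds of \citet{liang2026} contain no logarithm, so it is unclear whether adapting to unknown drift has a price. Their upper and lower bounds do not agree in $\alpha$. Independence is assumed throughout, and for scores trained online they also assume a stable learner and Lipschitz conditional response distributions. Finally, their lower bounds for unions of $K$ intervals deteriorate with $K$, and they leave the correct dependence on $K$ open.

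\subsection{This paper}

Let $\alpha\le1/2$ and define
\begin{equation}\label{eq:phi}
\phi(\ell)=\min\big\{\alpha\ell,\ \sqrt{\alpha\ell}\big\}.
\end{equation}
This turns out to be the order of the minimax regret on $\ell$ i.i.d.\ observations.

\paragraph{Pretrained scores.}
We introduce a procedure, \tree, whose regret is at most a universal constant times
\[
\min_{I_1,\dots,I_J}\ \sum_{j=1}^J\Big\{\phi(|I_j|)+\text{departure from stationarity within }I_j\Big\}
\]
(Theorem~\ref{thm:main}). The minimum is over all divisions of the horizon into intervals, and may be taken in hindsight. The data may be dependent. As a consequence, the logarithms in \eqref{eq:prior} disappear and the dependence on $\alpha$ becomes optimal. Theorem~\ref{thm:lower} gives matching lower bounds for each individual segmentation, and for all $\alpha$, $N$, $V$ and $T$.

\paragraph{Adaptively trained scores.}
If the score is refitted at every restart, the same inequality holds for an arbitrary learning algorithm (Theorem~\ref{thm:adaptive}). We also show that allowing unions of $K$ intervals does not reduce the minimax regret under change points by more than a universal constant (Theorem~\ref{thm:K}). The corresponding offline minimax error is found exactly and is the same for all $K$ (Proposition~\ref{prop:offline}).

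\subsection{Notation}

Write $[T]=\{1,\dots,T\}$ and $a_+=\max\{a,0\}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only; in particular, the constants do not depend on $\alpha$. For distribution functions $F$ and $G$, let $\KS(F,G)=\sup_x|F(x)-G(x)|$. Total variation distance is denoted by $\TV$. For a sequence $(x_t)$ and a set of times $D$, put $x(D)=\sum_{t\in D}x_t$. A \emph{segmentation} is a partition of $[T]$ into intervals of integers.

\section{Problem formulation and key metrics}

\subsection{Settings}

The observations $Z_t=(X_t,Y_t)$ take values in $\mathcal X\times\R$, where $\mathcal X$ is a standard Borel space. Let $\cF_t$ be generated by $Z_1,\dots,Z_t$, any pretraining data, and the random seed of the procedure. The map $\cC_t(\cdot)$, the score function $s_t(\cdot,\cdot)$ and the threshold $q_t\in(-\infty,\infty]$ are $\cF_{t-1}$-measurable. We abbreviate $s_t=s_t(X_t,Y_t)$ and set
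\[
\cD_t=\text{law of $Z_t$ given $\cF_{t-1}$},\qquad F_t(x)=\PP(s_t\le x\mid\cF_{t-1}).
\]
For independent data and pretrained scores, these are the ordinary laws of $Z_t$ and $s_t$. In general they are random, and the drift may react to past data and past predictions.

We take $\alpha\in(0,1/2]$ throughout. For $\alpha>1/2$, run the procedure on $-s_t$ with $1-\alpha$ in place of $\alpha$ and negate its thresholds. All upper bounds then hold with $\alpha$ replaced by $1-\alpha$.

\subsection{Key metrics: regret and the cost of the best segmentation}

Following \citet{liang2026}, define
\[
R_T=\sum_{t=1}^T\big|\PP\big(Y_t\in\cC_t(X_t)\mid\cF_{t-1}\big)-(1-\alpha)\big|,\qquad \regret_T=\E R_T .
\]
We measure non-stationarity by
\begin{equation}\label{eq:Phi}
\Phi_T=\min_{I_1,\dots,I_J}\ \sum_{j=1}^J\Big\{\phi(|I_j|)+\min_{u\in I_j}\sum_{t\in I_j}\KS(F_t,F_u)\Big\},
\end{equation}
where the outer minimum is over all segmentations.

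To connect this with the usual budgets, let $V_N$ be the sum of the increments $\KS(F_t,F_{t+1})$, $t<T$, after the $N$ largest are deleted. The \emph{change-point setting} with $N$ changes is the case $V_N=0$. The \emph{smooth drift setting} with cumulative variation at most $V$ is the case $V_0\le V$. Define $\Phi_T^{\TV}$ and $V_N^{\TV}$ in the same way, with $\TV(\cD_t,\cD_u)$ replacing $\KS(F_t,F_u)$.

\begin{fact}\label{fact}
The following hold on every sample path, as do their analogues for $\Phi^{\TV}_T$.
\begin{itemize}
\item[(i)] $\phi(T)\le\Phi_T\le\alpha T$.
\item[(ii)] For every segmentation and all distribution functions $G_1,\dots,G_J$,
\[
\Phi_T\le\sum_j\phi(|I_j|)+2\sum_j\sum_{t\in I_j}\KS(F_t,G_j).
\]
\item[(iii)] For every integer $N\ge0$, $\ \Phi_T\le\sqrt{\alpha(N+1)T}+2(\alpha V_N)^{1/3}T^{2/3}$.
\end{itemize}
\end{fact}

The proof is in Appendix~\ref{app:fact}. The quantity $\Phi_T$ can be much smaller than the bound in (iii). For example, by (ii), corrupting a stationary stream at $\sqrt T$ arbitrary times leaves $\Phi_T\lesssim\sqrt T$.

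\section{Online conformal prediction with pretrained scores}\label{sec:pre}

This section uses one assumption.

\begin{assumption}\label{ass:cont}
Almost surely, every $F_t$ is continuous.
\end{assumption}

It holds under Assumption~3.1 of \citet{liang2026}. Some such condition is needed, because no threshold has coverage $1-\alpha$ when the score is a point mass.

\subsection{Algorithm}

\subsubsection{Motivating example}

The following discussion is heuristic. Fix $\alpha$, and suppose a detector fires when the coverage error on some window of length $\ell$ exceeds $\sigma\sqrt\ell$. To avoid false alarms over all windows, it needs $\sigma\asymp\sqrt{\log T}$. A stream can then alternate between two laws every $\ell$ steps, with a coverage shift just below $\sigma/\sqrt\ell$. No window is flagged, and each segment costs about $\sigma\sqrt\ell$ instead of $\sqrt\ell$.

One such window is harmless, and many of them are easy to see if their errors are added. We therefore test whole partitions. We also accept false alarms at a constant rate, and schedule restarts so that their cost is a convergent geometric series.

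\subsubsection{The proposed procedure: \tree}

Let $b=\lceil1/\alpha\rceil$, so that $1\le\alpha b\le3/2$. A \emph{dyadic interval} is a set of integers of the form $(i2^kb,(i+1)2^kb]$ with $i,k\ge0$. Those with $k=0$ are \emph{cells}. The \emph{weight} of a dyadic interval is
\[
w(D)=\sqrt{\alpha|D|}\ge1 .
\]
A \emph{dyadic partition} $\cP$ of $D$ is a partition into dyadic intervals. Its weight $w(\cP)=\sum_{D'\in\cP}w(D')$ is at least $w(D)$.

\paragraph{Subroutine: detection of drift.}
Given numbers $(x_t)_{t\in B}$ on a dyadic interval $B$, raise an alarm if
\begin{equation}\label{eq:alarm}
\sum_{D\in\cP}|x(D)|>200\,w(\cP)\quad\text{for some dyadic partition $\cP$ of $B$.}
\end{equation}

\paragraph{Full procedure.}
Time is divided into consecutive \emph{stages}. The first starts at time $1$. A stage that starts at time $m+1$ runs as follows.
\begin{enumerate}
\item \emph{Choose a block.} Let $B$ be the longest dyadic interval starting at $m+1$. If $m=0$, take the first cell. Write $|B|=2^kb$, and set $x_t=0$ for all $t\in B$.
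\item \emph{Divide it into rounds.} Let $A_0=(m,m+b]$ and $A_r=(m+2^{r-1}b,\,m+2^rb]$ for $1\le r\le k$.
\item \emph{Wait.} During $A_0$ and $A_1$, use $q_t=\infty$.
\item \emph{Predict and monitor.} During $A_r$ with $r\ge2$, let $q_t$ be the $\lceil\alpha|A_{r-1}|\rceil$-th largest score observed in $A_{r-1}$. After observing $s_t$, set $x_t=\ind\{s_t>q_t\}-\alpha$ and check \eqref{eq:alarm}.
\item \emph{Stop.} After an alarm, use $q_t=\infty$ for the rest of the current cell and end the stage there. If there is no alarm, the stage ends with $B$.
\end{enumerate}
Times handled by item 4 are called \emph{active}, and the others \emph{idle}.

The only input is $\alpha$. Condition \eqref{eq:alarm} is equivalent to $\Gamma(B)>0$, where
\[
\Gamma(D)=\max\big\{|x(D)|-200\,w(D),\ \Gamma(D')+\Gamma(D'')\big\}.
\]
Here $D'$ and $D''$ are the halves of $D$, and the second entry is omitted for cells. A new observation changes $\Gamma$ only on the intervals that contain it. The amortized cost at time $t$ is therefore $O(\log t)$.

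\subsection{Theoretical guarantees}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, under Assumption~\ref{ass:cont}, \tree{} satisfies
\begin{equation}\label{eq:main}
\regret_T\le C\,\E\Phi_T\qquad\text{for every }T\ge1 .
\end{equation}
For every $T$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:tail}
R_T\le C\big(\Phi_T+\phi(T)\log(1/\delta)\big).
\end{equation}
In particular, for every $N\ge0$,
\begin{equation}\label{eq:rates}
\regret_T\lesssim\min\Big\{\alpha T,\ \sqrt{\alpha(N+1)T}+(\alpha\,\E V_N)^{1/3}T^{2/3}\Big\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Taking $V_N=0$ or $N=0$ in \eqref{eq:rates} gives the two bounds in \eqref{eq:prior} without logarithms. The proof allows $C=10^6$, and we have not tried to optimize this value or the constant $200$.

\begin{remark}
Idle thresholds have no effect on the rest of the procedure, and an idle time contributes exactly $\alpha$ to $R_T$. Any finite threshold may be used instead of $\infty$, at the cost of replacing $C$ by $C/\alpha$.
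\end{remark}

\subsection{Minimax lower bound}

Take constant features and the score $s_t(x,y)=y$. An \emph{interval procedure} is a possibly randomized procedure that always outputs an interval, which may be empty or unbounded. Every threshold rule \eqref{eq:set} is then an interval procedure.

\begin{theorem}\label{thm:lower}
For each of the classes below and every interval procedure, the class contains an independent stream with densities bounded by $2$ that has the stated regret.
\begin{itemize}
\item[(i)] Streams whose law is constant on each member of a given segmentation:
\[
\regret_T\ge\frac1{216}\sum_j\phi(|I_j|).
\]
\item[(ii)] Streams with at most $N$ changes, where $0\le N<T$:
\[
\regret_T\gtrsim\min\big\{\alpha T,\sqrt{\alpha(N+1)T}\big\}.
\]
\item[(iii)] Streams with $V_0\le V_0^{\TV}\le V$, where $V\ge0$:
\[
\regret_T\gtrsim\min\big\{\alpha T,\sqrt{\alpha T}+(\alpha V)^{1/3}T^{2/3}\big\}.
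\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The procedure in (i) may know the segmentation, and \tree{} matches the bound for all segmentations at once. Thus not knowing the change points costs only a constant factor. Parts (ii) and (iii) show that \eqref{eq:rates} is sharp in all of its parameters.

\subsection{Comparisons with prior art}

The division into stages and geometrically growing rounds, and the idea of monitoring coverage errors, come from \textsc{DriftOCP} \citep{liang2026}. Its analysis also passes through sums of square roots of segment lengths, with logarithmic factors, and it works on events where false alarms do not occur. We change the test and the restart schedule, and we bound the cost of false alarms by a fraction of the total cost. The window selection method of \citet{han2024} addresses coverage at a single time rather than cumulative regret.

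The closest result in online learning is due to \citet{pasteris2024}. They obtain switching regret $O(\sum_j\sqrt{|I_j|})$ in online convex optimization for all segmentations simultaneously. Our Lemma~\ref{lem:tree} is a variant of their count on the dyadic tree. Their algorithm aggregates learners by comparing observed convex losses, whereas the coverage gap is neither observed nor convex in $q_t$. The pinball loss is observed, but under density bounds its excess is quadratic in the gap. A pinball regret of order $\sqrt T$ therefore yields only $T^{3/4}$ through Cauchy--Schwarz.

\section{Online conformal prediction with adaptively trained scores}\label{sec:ada}

We now let the score function be learned from the stream, and measure drift on the laws $\cD_t$ of the data.

\subsection{Algorithm}

A \emph{learning algorithm} is any measurable rule that maps a data sequence and a random seed to a score function. Run \tree{} with one addition. At the start of each stage, apply the learning algorithm to all observations so far, and use the resulting score function throughout that stage.

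A block starting at time $m+1>1$ has length at most $m$. Hence, after the first cell, the score in use at time $t$ has been trained on at least $t/2$ observations.

\subsection{Theoretical guarantees without stability assumptions}

\begin{theorem}\label{thm:adaptive}
For any learning algorithm whose scores satisfy Assumption~\ref{ass:cont}, the bounds \eqref{eq:main}--\eqref{eq:rates} hold with $\Phi_T^{\TV}$ and $V_N^{\TV}$ in place of $\Phi_T$ and $V_N$. The constants do not depend on the learning algorithm.
\end{theorem}

The proof is in Appendix~\ref{app:adaptive}. For residual scores $|y-\widehat\mu(x)|$, Assumption~\ref{ass:cont} holds whenever $Y_t$ has no atoms given $X_t$ and $\cF_{t-1}$. The prediction sets are then intervals, so Theorem~\ref{thm:lower} shows that the bounds are sharp among interval procedures.

\subsection{Minimax lower bound}

Could more complicated sets do better? Let $\Pi_K$ be the class of procedures that always output a union of at most $K$ intervals. We work with constant features, as in the lower-bound construction of \citet{liang2026}. For $1\le a\le n$, let $\mathsf B_{a,n}$ have the $\mathrm{Beta}(a,n+1-a)$ distribution. Put $\mathsf B_{0,n}=0$, $\mathsf B_{n+1,n}=1$, and
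\[
\beta_n=\min_{a\in\{0,\dots,n+1\}}\E|\mathsf B_{a,n}-\alpha|.
\]

\begin{theorem}\label{thm:K}
Fix a finite $K\ge1$ and a segmentation. Let $\mathcal L$ be the class of independent streams whose law is constant on each segment and has a density bounded by $1$. Then
\[
\inf_{\pi\in\Pi_K}\ \sup_{\mathcal L}\ \regret_T=\sum_{j=1}^J\sum_{n=0}^{|I_j|-1}\beta_n\ \ge\ \frac1{216}\sum_{j=1}^J\phi(|I_j|).
\]
\end{theorem}

So the change-point rate in Theorem~\ref{thm:lower}(ii) holds on $\Pi_K$, with a constant free of $K$.

\paragraph{Implications beyond the online setting.}
Theorem~\ref{thm:K} rests on the following offline statement.

\begin{proposition}\label{prop:offline}
Consider randomized rules that map $n$ i.i.d.\ draws from a law $P$ on $\R$ to a union $\cC$ of at most $K$ intervals. For every finite $K\ge1$,
\[
\inf_{\cC}\sup_P\E\big|P(\cC)-(1-\alpha)\big|=\beta_n,
\qquad
\frac1{216}\le\frac{\beta_n}{\min\{\alpha,\sqrt{\alpha/(n+1)}\}}\le2,
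\]
where $P$ ranges over laws with density bounded by $1$.
\end{proposition}

Both results are proved in Appendix~\ref{app:K}. The minimax value is attained by thresholding at an order statistic, as split conformal prediction does. The hard distributions have very wide support, and we make no claim for classes in which both the support and the density are bounded.

\subsection{Comparisons with prior art}

For independent data, Theorem~4.1 of \citet{liang2026} gives the bounds $\widetilde O(\sqrt{(N+L+1)T})$ and $\widetilde O(\sqrt{(L+1)T}+V^{1/3}T^{2/3})$. There $L$ is the product of a stability constant and a Lipschitz constant, and $V$ is measured in total variation. Theorem~\ref{thm:adaptive} removes $L$, the two assumptions behind it, the logarithms, and independence. It does so with a procedure of split type. It says nothing about full conformal prediction, whose training-conditional coverage can fail without further conditions \citep{bian2023}.

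For $\Pi_K$ and fixed $\alpha$, \citet{liang2026} prove lower bounds of order $\min\{\sqrt{(N+1)T},T/\sqrt K\}$ online and $\min\{n^{-1/2},K^{-1/2}\}$ offline, up to logarithms. Theorem~\ref{thm:K} and Proposition~\ref{prop:offline} remove the terms involving $K$ together with the logarithms. This answers their question about $K$ in the offline and change-point settings. The proof uses Ramsey's theorem to make a rule depend only on ranks, a device used by \citet{moran1985} and \citet{alon2019} for other problems.

\section{Additional related work}

\citet{huang2023} bound the regret of adaptive window selection through segmentation into nearly stationary pieces, up to logarithmic factors. For tracking a mean in squared error with $N$ changes, \citet{gafni2026} prove a lower bound of order $(N+1)\log(T/(N+1))$. In contrast, our absolute loss carries no logarithm. \citet{gui2026} study training-conditional regret for i.i.d.\ data under an adversarial long-run coverage constraint, which we do not impose. Dyadic schedules are standard in adaptive online learning \citep{daniely2015}. The recursion for $\Gamma$ is the pruning recursion for dyadic trees \citep{donoho1997}, and sums of absolute deviations over many intervals are used in density estimation \citep{chan2014}.

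\section{Discussion}

For interval prediction, the minimax training-conditional regret is now known up to a universal constant in both drift settings, and adaptation to unknown drift costs no more than a constant.

The result has limits. The constants are large, so it identifies the order of the regret rather than a practical tuning. The guarantee is cumulative and does not address the size of the sets. Dependence is allowed, but if the conditional laws $F_t$ move substantially at every step, the bound is only of order $\alpha T$. Finally, we have not determined the minimax rate under smooth drift for $\Pi_K$ with large $K$.

\appendix

\section{Proof of Fact~\ref{fact}}\label{app:fact}

Only the triangle inequality is used, so the same proof applies to $\TV$.

\paragraph{Proof of (i).}
The function $\phi$ is increasing and concave with $\phi(0)=0$, and hence subadditive. This gives the lower bound. The segmentation into singletons gives the upper bound.

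\paragraph{Proof of (ii).}
Choose $u\in I_j$ to minimize $\KS(F_u,G_j)$. Then $\KS(F_t,F_u)\le2\KS(F_t,G_j)$ for all $t\in I_j$.

\paragraph{Proof of (iii).}
Cut $[T]$ at the deleted increments. If $V_N=0$, Cauchy--Schwarz finishes the proof. Otherwise let $\nu=(\alpha T^2/V_N^2)^{1/3}$, and also cut after each multiple of $\lceil\nu\rceil$. There are $J\le N+1+T/\nu$ segments, so
\[
\sum_j\phi(|I_j|)\le\sqrt{\alpha JT}\le\sqrt{\alpha(N+1)T}+T\sqrt{\alpha/\nu}.
\]
The inner minima in \eqref{eq:Phi} sum to at most $(\lceil\nu\rceil-1)V_N\le\nu V_N$. Finally, $T\sqrt{\alpha/\nu}=\nu V_N=(\alpha V_N)^{1/3}T^{2/3}$. \qed

\section{Detailed proofs in Section~\ref{sec:pre}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We prove a pathwise statement that also covers Section~\ref{sec:ada}.

\begin{proposition}\label{prop:master}
Run \tree{} on scores satisfying Assumption~\ref{ass:cont}, and fix $T$. There is a random variable $\zeta\ge0$, with $\PP(\zeta>z)\le e^{-z}$ for all $z\ge0$, for which the following holds almost surely. For every segmentation and all numbers $\eps_t\ge0$ such that
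\begin{equation}\label{eq:close}
\KS(F_t,F_{t'})\le\eps_t+\eps_{t'}\quad\text{whenever $t$ and $t'$ lie in the same segment and the same stage,}
\end{equation}
we have
\[
R_T\le C_0\big(\Psi+\eps([T])+\phi(T)\zeta\big),\qquad\text{where }\Psi=\sum_j\phi(|I_j|)\text{ and }C_0=5\cdot10^5.
\]
\end{proposition}

To deduce the theorem, take a minimizing segmentation in \eqref{eq:Phi}, with minimizers $u_j\in I_j$, and put $\eps_t=\KS(F_t,F_{u_j})$ for $t\in I_j$. Then $R_T\le C_0(\Phi_T+\phi(T)\zeta)$, which gives \eqref{eq:tail}. Since $\E\zeta\le1$ and $\phi(T)\le\Phi_T$, it also gives \eqref{eq:main}. The bound \eqref{eq:rates} follows from Fact~\ref{fact} and Jensen's inequality.

If $T<b$, every time is idle and $R_T=\alpha T=\phi(T)\le\Psi$. We therefore assume $T\ge b$, so that $\phi(T)=\sqrt{\alpha T}$.

\subsubsection{Additional notation and key lemmas}

Let $B^\star$ be the shortest dyadic interval containing $[T]$. Then $|B^\star|<2T$, so
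\[
w^\star:=w(B^\star)\le\sqrt2\,\phi(T)\le\sqrt2\,\Psi .
\]
Put $I_{J+1}=B^\star\setminus[T]$. A dyadic interval $D\subseteq B^\star$ is \emph{mixed} if it is contained in none of $I_1,\dots,I_{J+1}$. For an interval of times $D$, let $\E_D$ denote expectation given $\cF_{\min D-1}$.

The three lemmas below are proved in Appendix~\ref{app:aux}. The first says that noise gains nothing from the choice among dyadic partitions.

\begin{lemma}\label{lem:noise}
Let $M_t\in\{0,1\}$ be adapted, and let $p_t=\E[M_t\mid\cF_{t-1}]$. For a dyadic interval $D$, define
\[
H(D)=\max_{\cP}\sum_{D'\in\cP}\Big(|M(D')-p(D')|-10\,w(D')\Big)-\frac12\sum_{t\in D}(p_t-\alpha)_+,
\]
where $\cP$ ranges over the dyadic partitions of $D$. Then $\E_D\exp\big(H(D)_+/(2w(D))\big)\le e$.
\end{lemma}

The second controls an empirical quantile of dependent scores.

\begin{lemma}\label{lem:quantile}
Let $A$ be a dyadic interval, and let $G$ be a continuous distribution function that is $\cF_{\min A-1}$-measurable. Let $q$ be the $\lceil\alpha|A|\rceil$-th largest of the scores $(s_t)_{t\in A}$, and set
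\[
Q=\Big(|A|\,\big|1-G(q)-\alpha\big|-2\sum_{t\in A}\KS(F_t,G)\Big)_+ .
\]
Then $\E_A\exp\big(Q/(6w(A))\big)\le e$.
\end{lemma}

The third is deterministic.

\begin{lemma}\label{lem:tree}
The mixed intervals have total weight at most $20\Psi$.
\end{lemma}

Let $\cB$ be the set of blocks of the stages that start by time $T$. These blocks are distinct dyadic subintervals of $B^\star$. Put
\[
S=\sum_{B\in\cB}w(B).
\]
We ignore everything after time $T$. For $B\in\cB$, let $\cA_B\subseteq[T]$ be the set of active times of its stage, and let $\eps_B$ be the sum of $\eps_t$ over all times of that stage. The sets $\cA_B$ are disjoint intervals, and $\sum_B\eps_B=\eps([T])$.

When discussing a stage with block $B$, we write
\[
x_t=\ind\{s_t>q_t\}-\alpha,\qquad e_t=1-F_t(q_t)-\alpha\qquad\text{for }t\in\cA_B,
\]
and $x_t=e_t=0$ for $t\in B\setminus\cA_B$. Let $r_B=\sum_{t\in B}|e_t|$. The idle times of a stage lie in at most three cells, so they contribute at most $3\alpha b\le5w(B)$. Hence
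\begin{equation}\label{eq:decomp}
R_T\le\sum_{B\in\cB}r_B+5S .
\end{equation}

\subsubsection{Bounding the cumulative regret}

\paragraph{Step 1: the noise of a stage.}
Consider a stage with block $B$. Whether $t\in\cA_B$ is known at time $t-1$. Apply Lemma~\ref{lem:noise} with $M_t=\ind\{t\in\cA_B,\ s_t>q_t\}$, and put $H_B=H(B)_+$. Here $M_t-p_t=x_t-e_t$ and $(p_t-\alpha)_+\le|e_t|$. Therefore every dyadic partition $\cP$ of $B$ satisfies
\begin{equation}\label{eq:noise}
\sum_{D\in\cP}|x(D)-e(D)|\le10\,w(\cP)+\tfrac12r_B+H_B .
\end{equation}

For each round $r\ge2$ that contains an active time, let $G_r$ be the average of $F_t$ over $t\in A_{r-2}$. Let $Q_r$ be the variable of Lemma~\ref{lem:quantile} with $A=A_{r-1}$ and $G=G_r$. For the other rounds, put $Q_r=0$, which only decreases the variable in that lemma. Define
\[
\xi_B=H_B+3\sum_{r\ge2}Q_r .
\]
None of these quantities depends on the segmentation.

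Since $\sum_{r=2}^kw(A_{r-1})\le\frac12(2+\sqrt2)w(B)$, we have $2w(B)+18\sum_{r=2}^kw(A_{r-1})\le33w(B)$. The two lemmas and the convexity of the exponential function now give
\[
\E\big[\exp\big(\xi_B/(33w(B))\big)\ \big|\ \text{history before the stage}\big]\le e .
\]
Let $\lambda=1/(33w^\star)$. By Jensen's inequality, $\exp\{\lambda(\xi_B-33w(B))\}$ has conditional mean at most $1$. The stages end at stopping times, there are at most $T$ of them, and $\xi_B$ is determined when its stage ends. Conditioning successively gives
\[
\E\exp\Big\{\lambda\sum_{B\in\cB}\big(\xi_B-33w(B)\big)\Big\}\le1 .
\]
Let $\zeta$ be the positive part of the exponent. Then $\PP(\zeta>z)\le e^{-z}$ and
\begin{equation}\label{eq:xi}
\sum_{B\in\cB}\xi_B\le33S+33w^\star\zeta .
\end{equation}
The remaining steps are deterministic.

\paragraph{Step 2: the regret of an arbitrary stage.}
Let $m_B$ be the total weight of the mixed intervals contained in $\cA_B$. We claim that
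\begin{equation}\label{eq:stage}
r_B\le428\big(10w(B)+\sqrt2\,m_B\big)+4\eps_B+2\xi_B .
\end{equation}
We may assume that $\cA_B$ is nonempty. Let $\tau$ be its last element. Starting from $B$, repeatedly halve any interval that is not a cell and satisfies one of these conditions:
\begin{itemize}
\item it contains the first time of $B$;
\item it contains $\tau$;
\item it is mixed and contained in $\cA_B$.
\end{itemize}
Let $\cP$ be the resulting dyadic partition. The intervals meeting either of the first two conditions form a chain of weight at most $(2+\sqrt2)w(B)$. The two halves of $D$ have total weight $\sqrt2\,w(D)$, and each member of $\cP$ is a half of a split interval. Thus
\begin{equation}\label{eq:wP}
w(\cP)\le\sqrt2\big(2(2+\sqrt2)w(B)+m_B\big)\le10w(B)+\sqrt2\,m_B .
\end{equation}

Next we compare $\sum_{t\in D}|e_t|$ with $|e(D)|$ for $D\in\cP$.
\begin{itemize}
\item Suppose $D$ is a cell. Since $e_t\ge-\alpha$, we have $\sum_{t\in D}|e_t|\le|e(D)|+2\alpha b\le|e(D)|+3w(D)$.
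\item Suppose $D$ is not a cell. It does not contain the first time of $B$, so it lies in a single round $r\ge2$. It does not contain $\tau$, so it lies entirely after or entirely before $\tau$. In the first case $e_t=0$ on $D$. In the second case $D\subseteq\cA_B$, so $D$ is not mixed, and $q_t$ is constant on $D$. By \eqref{eq:close}, $|e_t-e_{t'}|\le\eps_t+\eps_{t'}$ on $D$. Averaging over $t'$ and summing over $t$ gives $\sum_{t\in D}|e_t|\le|e(D)|+2\eps(D)$.
\end{itemize}
Consequently,
\[
r_B\le\sum_{D\in\cP}|e(D)|+3w(\cP)+2\eps_B .
\]
There was no alarm before $\tau$, and $|x_\tau|\le1$. Hence $\sum_{D\in\cP}|x(D)|\le200w(\cP)+1\le201w(\cP)$. Combining this with \eqref{eq:noise} yields
\[
r_B\le214\,w(\cP)+\tfrac12r_B+H_B+2\eps_B .
\]
Rearranging and using \eqref{eq:wP} proves \eqref{eq:stage}.

\paragraph{Step 3: alarms within a segment.}
Suppose that $B\in\cB$ is not mixed, so that it lies in one of $I_1,\dots,I_J$. Consider a round $r\ge2$ containing an active time, and let $q$ be its threshold. By \eqref{eq:close}, every time $t$ of the stage satisfies
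\[
\KS(F_t,G_r)\le\eps_t+\eps(A_{r-2})/|A_{r-2}| .
\]
Note that $|A_r|=2|A_{r-1}|\le4|A_{r-2}|$. The definition of $Q_r$ gives
\[
|A_{r-1}|\,|1-G_r(q)-\alpha|\le Q_r+2\eps(A_{r-1})+4\eps(A_{r-2}).
\]
For active $t\in A_r$ we have $|e_t|\le\KS(F_t,G_r)+|1-G_r(q)-\alpha|$. Therefore
\[
\sum_{t\in A_r}|e_t|\le2Q_r+\eps(A_r\cap\cA_B)+4\eps(A_{r-1})+12\eps(A_{r-2}).
\]
Summing over these rounds gives $r_B\le2\sum_rQ_r+17\eps_B$.

If the stage raised an alarm, some dyadic partition $\cP$ satisfies
\[
200\,w(\cP)<\sum_{D\in\cP}|x(D)|\le10\,w(\cP)+\tfrac32r_B+H_B,
\]
where the second inequality is \eqref{eq:noise}. Since $w(\cP)\ge w(B)$, we conclude that
\begin{equation}\label{eq:false}
190\,w(B)\le\xi_B+26\eps_B\qquad\text{for every alarmed block that is not mixed.}
\end{equation}

\paragraph{Step 4: the total weight of all stages.}
Suppose an alarm ends a stage before the end of its block $B$. The binary expansion of the number of remaining cells splits the rest of $B$, from left to right, into dyadic intervals of strictly increasing lengths. Each is the longest dyadic interval with its starting point. Call these intervals the \emph{successors} of $B$. Their total weight is at most $\sum_{i\ge1}2^{-i/2}w(B)=(1+\sqrt2)w(B)$.

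By induction on $|B|$, the procedure works through each successor in turn, and some stage ends exactly at the right endpoint of $B$. Hence every block in $\cB$ is either a successor of an alarmed block or one of $(0,b],(b,2b],(2b,4b],\dots$. The intervals of the latter kind inside $B^\star$ have total weight at most $(1+\sqrt2)w^\star$. Thus
\[
S\le\frac52\Big(w^\star+\sum_{B\text{ alarmed}}w(B)\Big).
\]
Bound the mixed alarmed blocks by Lemma~\ref{lem:tree}, and the others by \eqref{eq:false} and \eqref{eq:xi}. This gives
\[
S\le\frac52\Big(w^\star+20\Psi+\frac{33S+33w^\star\zeta+26\eps([T])}{190}\Big).
\]
The coefficient of $S$ on the right is less than $1/2$, and $S$ is finite. Therefore
\begin{equation}\label{eq:S}
S\le108\Psi+\eps([T])+w^\star\zeta .
\end{equation}

\paragraph{Step 5: putting the pieces together.}
The sets $\cA_B$ are disjoint, so Lemma~\ref{lem:tree} gives $\sum_Bm_B\le20\Psi$. Substituting \eqref{eq:stage} and \eqref{eq:xi} into \eqref{eq:decomp}, we obtain
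\[
R_T\le4351\,S+8560\sqrt2\,\Psi+4\eps([T])+66w^\star\zeta .
\]
Proposition~\ref{prop:master} now follows from \eqref{eq:S} and $w^\star\le\sqrt2\phi(T)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The following lemma, proved in Appendix~\ref{app:aux}, handles a single segment.

\begin{lemma}\label{lem:three}
For every integer $\ell\ge1$ there are laws $P_0,P_1,P_2$ on $[0,1)$, with densities bounded by $2$ and pairwise total variation distances at most $\phi(\ell)/\ell$, that have the following property. Any randomized rule that maps $n\le\ell$ i.i.d.\ observations to an interval $\cC$ satisfies
\[
\frac13\sum_{i=0}^2\E_{P_i}\big|P_i(\cC^{\mathrm c})-\alpha\big|\ge\frac{\phi(\ell)}{216\,\ell}.
\]
\end{lemma}

\paragraph{Proof of (i).}
On each segment, independently, use a uniformly random one of the three laws for $\ell=|I_j|$. Data from earlier segments act as independent randomization, so each time in $I_j$ contributes at least $\phi(|I_j|)/(216|I_j|)$ on average. Some realization of the laws has regret at least this average.

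\paragraph{Proof of (ii).}
Apply (i) to $N+1$ segments, each of length at least $T/(2(N+1))$.

\paragraph{Proof of (iii).}
Let $\nu=(\alpha T^2/V^2)^{1/3}\in(0,\infty]$ and $\ell=\min\{T,\lceil\nu\rceil\}$. Use segments of length $\ell$, the last possibly shorter, with the three laws for this $\ell$ on all of them. If $\ell=T$, there is no variation. Otherwise $\ell\ge\nu$, and
\[
V_0^{\TV}\le T\phi(\ell)/\ell^2\le\sqrt\alpha\,T\ell^{-3/2}\le V .
\]
As in (i), some realization has regret at least $\frac1{216}\min\{\alpha T,T\sqrt{\alpha/\ell}\}$. If $\nu\le1$, this equals $\alpha T/216$. If $\nu>1$, then $\ell\le\min\{T,2\nu\}$, so
\[
T\sqrt{\alpha/\ell}\ge\max\big\{\sqrt{\alpha T},\ (\alpha V)^{1/3}T^{2/3}/\sqrt2\big\}.
\]
This proves (iii). \qed

\subsection{Proof of auxiliary lemmas}\label{app:aux}

\subsubsection{Proof of Lemma~\ref{lem:noise}}

Define
\[
L(D)=|M(D)-p(D)|-10w(D)-\frac12\sum_{t\in D}(p_t-\alpha)_+ .
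\]
Then $H(D)=L(D)$ for a cell. Otherwise $H(D)=\max\{L(D),H(D')+H(D'')\}$, where $D'$ and $D''$ are the halves of $D$.

For $0<\lambda\le1/2$, the inequality $e^{y}-1-y\le y^2$ for $|y|\le1$ gives
\[
\E\big[e^{\pm\lambda(M_t-p_t)}\mid\cF_{t-1}\big]\le e^{\lambda^2p_t}\le\exp\Big(\lambda^2\alpha+\frac\lambda2(p_t-\alpha)_+\Big).
\]
Writing $w=w(D)$ and conditioning successively, we get $\E_De^{\lambda L(D)}\le2\exp(\lambda^2w^2-10\lambda w)$.

We show by induction on $|D|$ that
\begin{equation}\label{eq:ind}
\E_De^{\lambda H(D)}\le\exp\big(\lambda^2w^2-5\sqrt2\,\lambda w\big)\qquad\text{for all }0<\lambda\le1/2 .
\end{equation}
If $D$ is not a cell, its halves have weight $w/\sqrt2$. Applying \eqref{eq:ind} to the right half and then to the left half gives
\[
\E_De^{\lambda(H(D')+H(D''))}\le\exp(\lambda^2w^2-10\lambda w).
\]
Hence, whether or not $D$ is a cell,
\begin{equation}\label{eq:three}
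\E_De^{\lambda H(D)}\le3\exp(\lambda^2w^2-10\lambda w).
\end{equation}
If $\lambda w\ge1/2$, then $3\le e^{2.2\lambda w}$, and \eqref{eq:ind} follows. If $\lambda w<1/2$, use \eqref{eq:three} at $\lambda_1=1/(2w)\le1/2$ together with Jensen's inequality:
\[
\E_De^{\lambda H(D)}\le\big(3e^{1/4-5}\big)^{2\lambda w}\le e^{-7.3\lambda w}.
\]
Since $5\sqrt2<7.3$, this completes the induction. Finally, \eqref{eq:ind} at $\lambda_1$ gives
\[
\E_De^{\lambda_1H(D)_+}\le1+e^{1/4-5\sqrt2/2}\le e ,
\]
as required. \qed

\subsubsection{Proof of Lemma~\ref{lem:quantile}}

Write $n=|A|$, $w=w(A)$, $\bar G=1-G$ and $\theta=1/(2w)\le1/2$. Put
\[
U=n|\bar G(q)-\alpha|,\qquad\Delta=\sum_{t\in A}\KS(F_t,G).
\]
For an $\cF_{\min A-1}$-measurable point $y$, let $\mathsf N=\sum_{t\in A}\ind\{s_t>y\}$ and $\Lambda=\sum_{t\in A}(1-F_t(y))$. Then $|\Lambda-n\bar G(y)|\le\Delta$. Since $1\pm\theta p\le e^{\pm\theta p}$, successive conditioning shows that
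\begin{equation}\label{eq:super}
\E_A\big[(1\pm\theta)^{\mathsf N}e^{\mp\theta\Lambda}\big]\le1 .
\end{equation}
We also use $\log(1\pm\theta)\ge\pm\theta-\theta^2$. Fix $u>0$.

Consider first the event $\{n\bar G(q)>\alpha n+u\}$, which is empty unless $\alpha n+u<n$. By continuity, there is a smallest $y$ with $n\bar G(y)=\alpha n+u$. On the event, $q<y$, so $\mathsf N\le\lceil\alpha n\rceil-1<\alpha n$. Also $\Lambda\ge\alpha n+u-\Delta$. Therefore
\[
(1-\theta)^{\mathsf N}e^{\theta\Lambda}\ge\exp\big(\theta u-\theta\Delta-\theta^2w^2\big).
\]

Next consider $\{n\bar G(q)<\alpha n-u\}$, which is empty unless $u<\alpha n$. Take the smallest $y$ with $n\bar G(y)=\alpha n-u$. On this event, $q>y$, so $\mathsf N\ge\alpha n$. Also $\Lambda\le\alpha n-u+\Delta$. Therefore
\[
(1+\theta)^{\mathsf N}e^{-\theta\Lambda}\ge\exp\big(\theta u-\theta\Delta-\theta^2w^2\big).
\]

Combining both cases with \eqref{eq:super} gives $\E_A[\ind\{U>u\}e^{-\theta\Delta}]\le2e^{1/4-\theta u}$. Integrating against $\frac\theta2e^{\theta u/2}\,\mathrm du$ over $u>0$ yields
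\[
\E_A\big[(e^{\theta U/2}-1)e^{-\theta\Delta}\big]\le2e^{1/4}.
\]
For $a,c\ge0$ we have $e^{(a-c)_+}\le1+(e^a-1)e^{-c}$. As $Q/(4w)=(\theta U/2-\theta\Delta)_+$, it follows that $\E_Ae^{Q/(4w)}\le1+2e^{1/4}$. Jensen's inequality then gives $\E_Ae^{Q/(6w)}\le(1+2e^{1/4})^{2/3}<e$. \qed

\subsubsection{Proof of Lemma~\ref{lem:tree}}

A dyadic interval $D\subseteq B^\star$ of length $n$ satisfies $w(D)=\sqrt{\alpha/n}\sum_{j\le J+1}|D\cap I_j|$. A mixed interval that meets $I_j$ contains an endpoint of $I_j$, so at most two of each length do so. The total weight is therefore at most $\sum_{j\le J+1}g(|I_j|)$, where
\[
g(\ell)=\sum_{n\in\{b,2b,4b,\dots\}}\sqrt{\alpha/n}\,\min\{2n,\ell\}.
\]
Splitting the sum at $n=\ell/2$ gives two geometric series, each at most $(2+\sqrt2)\sqrt{2\alpha\ell}$. Hence $g(\ell)\le10\sqrt{\alpha\ell}$. We also have $g(\ell)\le(2+\sqrt2)\ell\sqrt{\alpha/b}\le10\alpha\ell$. Thus $g\le10\phi$. Since $\phi(|I_{J+1}|)\le\phi(T)\le\Psi$, the total weight is at most $20\Psi$. \qed

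\subsubsection{Proof of Lemma~\ref{lem:three}}

Let $\eta=\frac14\min\{1,(\alpha\ell)^{-1/2}\}$ and $\omega=\min\{4\alpha,1\}$. Identify $[0,1)$ with the circle $\R/\mathbb Z$. For $-1/2\le y<1/2$, put
\[
h(y)=e^{2\pi\mathrm iy/\omega}\,\ind\{|y|\le\omega/2\}.
\]
This function integrates to zero. Let $P_0,P_1,P_2$ have densities $1$, $1+\eta\operatorname{Re}h$ and $1+\eta\operatorname{Im}h$. Their pairwise total variation distances are at most $\eta\omega\le4\eta\alpha=\phi(\ell)/\ell$.

Fix an interval $\cC$, and let $g_i=|P_i(\cC^{\mathrm c})-\alpha|$. We claim that
\begin{equation}\label{eq:sep}
g_0+g_1+g_2\ge\eta\alpha/9 .
\end{equation}
This is clear if $g_0>\alpha/2$. Otherwise $O=[0,1)\setminus\cC$ is, up to endpoints, an arc whose closure contains $0$ and whose length is $\rho\in[\alpha/2,3\alpha/2]$. Either this arc lies in $[-\omega/2,\omega/2]$, or $\omega=1$ and $h(y)=e^{2\pi\mathrm iy}$ on the whole circle. In both cases $\rho/\omega\in[1/8,3/4]$ and $\omega\ge2\alpha$, so
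\[
\Big|\int_Oh\Big|=\frac\omega\pi\sin\frac{\pi\rho}\omega\ge\frac{2\alpha}\pi\sin\frac\pi8\ge\frac{2\alpha}9 .
\]
On the other hand,
\[
\eta\Big|\int_Oh\Big|\le|P_1(O)-P_0(O)|+|P_2(O)-P_0(O)|\le2(g_0+g_1+g_2).
\]
This proves \eqref{eq:sep}.

For $i=1,2$ we have $\mathsf{KL}(P_i\|P_0)\le\chi^2(P_i\|P_0)=\eta^2\omega/2\le2\eta^2\alpha$. Pinsker's inequality gives $\TV(P_i^n,P_0^n)\le\eta\sqrt{\alpha n}\le1/4$. The pointwise minimum of the three product densities therefore has integral at least $1/2$. By \eqref{eq:sep}, the average risk is at least
\[
\frac13\cdot\frac12\cdot\frac{\eta\alpha}9=\frac{\phi(\ell)}{216\,\ell},
\]
which proves the lemma. \qed

\section{Detailed proofs in Section~\ref{sec:ada}}

\subsection{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}

Within a stage the score function is fixed. For two times $t,t'$ of that stage, $F_t$ and $F_{t'}$ are thus the images of $\cD_t$ and $\cD_{t'}$ under the same map, and $\KS(F_t,F_{t'})\le\TV(\cD_t,\cD_{t'})$.

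Take a minimizing segmentation and minimizers $u_j$ for $\Phi_T^{\TV}$. Put $\eps_t=\TV(\cD_t,\cD_{u_j})$ for $t\in I_j$. Then \eqref{eq:close} holds, and Proposition~\ref{prop:master} gives $R_T\le C_0(\Phi_T^{\TV}+\phi(T)\zeta)$. The three bounds follow as in Appendix~\ref{app:main}. \qed

\subsection{Proof of Proposition~\ref{prop:offline} and Theorem~\ref{thm:K}}\label{app:K}

\paragraph{Step 1: achievability and the size of $\beta_n$.}
The spacings of $n$ independent uniform points in $[0,1]$ are exchangeable, and the sum of any $a$ of these $n+1$ spacings has the law of $\mathsf B_{a,n}$. Hence, under every continuous $P$, the half-line ending at the $a$-th largest observation has miscoverage distributed as $\mathsf B_{a,n}$ \citep{wilks1941}. For $a=0$ and $a=n+1$, use $\R$ and $\varnothing$. So the risk $\beta_n$ is attained by an interval. Applying this rule to the data of the current segment gives the upper bound in Theorem~\ref{thm:K}.

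Lemma~\ref{lem:three}, applied to this rule, shows that $\beta_n\ge\phi(\ell)/(216\ell)$ for every $\ell>n$. This gives the lower estimates in both statements.

The choice $a=0$ gives $\beta_n\le\alpha$. For $a=\lfloor\alpha(n+1)\rfloor$, the mean of $\mathsf B_{a,n}$ is within $\min\{\alpha,1/(n+1)\}\le\sqrt{\alpha/(n+1)}$ of $\alpha$, and its variance is at most $\alpha/(n+2)$. Hence $\beta_n\le2\sqrt{\alpha/(n+1)}$.

\paragraph{Step 2: reduction to ranks.}
We use the following theorem of \citet{ramsey1930}. If the subsets of a fixed finite size of an infinite set receive finitely many colors, then some infinite subset has all its subsets of that size in one color.

Fix a rule for $n$ observations and a number $\eta>0$. For positive integers $z_1<\dots<z_n$, let $\cC(z)$ be its random output when it receives one independent uniform point from each $[z_i,z_i+1)$, in uniformly random order. Put $\chi_z(u)=\ind\{u\notin\cC(z)\}$.

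Partition the probability distributions on $\{0,1\}^{2n+2}$ into finitely many classes of total variation diameter at most $\eta$. Color each tuple of positive integers
\[
u_0<u_0'<z_1<u_1<u_1'<\dots<z_n<u_n<u_n'
\]
by the class of the law of $(\chi_z(u_i),\chi_z(u_i'))_{i=0}^n$. Let $\mathbb M$ be an infinite monochromatic set. The points $z_1,\dots,z_n$ divide the other elements of $\mathbb M$ into $n+1$ \emph{gaps}.

We claim that every tuple in $\mathbb M$ satisfies
\begin{equation}\label{eq:agree}
\PP\big(\chi_z(u_i)\ne\chi_z(u_i')\text{ for some }i\big)\le\eta .
\end{equation}
Given $L$, choose $z$ in $\mathbb M$ so that each gap has at least $L+1$ elements. For $l=1,\dots,L$, form a tuple from the $l$-th and $(l+1)$-th elements of every gap. The function $\chi_z$ changes value at most $2K$ times along the line, so at most $2K$ of these $L$ tuples show a disagreement. For one of them, the probability in \eqref{eq:agree} is thus at most $2K/L$. For every tuple in $\mathbb M$, it is then at most $2K/L+\eta$. Letting $L\to\infty$ proves the claim.

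\paragraph{Step 3: the hard distribution.}
Let $P$ be uniform on the union of the intervals $[u,u+1)$, where $u$ ranges over the $M$ smallest elements of $\mathbb M$. Its density is at most $1$. In what follows, gaps are restricted to these $M$ elements, and $o(1)$ refers to $M\to\infty$.

With probability $1-o(1)$, the observations have distinct integer parts $z_1<\dots<z_n$, and the gaps have sizes $N_0,\dots,N_n\ge2$. Given such a $z$, the output $\cC$ is distributed as $\cC(z)$. Let $u_i$ be the first element of gap $i$. At most $2K$ of the unit intervals meet both $\cC$ and its complement, so
\[
\Big|P(\cC^{\mathrm c})-\sum_{i=0}^n\frac{N_i}M\chi_z(u_i)\Big|\le\frac{n+2K}M+\frac1M\sum_{i=0}^n\ \sum_{u\text{ in gap }i}\ind\{\chi_z(u)\ne\chi_z(u_i)\}.
\]
By \eqref{eq:agree}, the right side has conditional mean at most $\eta+o(1)$. By monochromaticity, the law of $(\chi_z(u_i))_{i=0}^n$ is within $\eta$ in total variation of a law that does not depend on $z$. The loss lies in $[0,1]$, and therefore
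\[
\E\big|P(\cC^{\mathrm c})-\alpha\big|\ge\min_{\sigma\in\{0,1\}^{n+1}}\E\Big|\sum_{i=0}^n\sigma_i\frac{N_i}M-\alpha\Big|-2\eta-o(1).
\]
The vector $(N_i/M)_{i=0}^n$ converges in distribution to the uniform spacings, so the minimum converges to $\beta_n$. Since $\eta$ is arbitrary, Proposition~\ref{prop:offline} follows.

\paragraph{Step 4: extension to the online problem.}
Fix $\pi\in\Pi_K$, and choose the laws of the segments from left to right. Once the earlier laws are fixed, the earlier data act as independent randomization. On $I_j$, the procedure then defines one rule for each sample size $n=0,\dots,|I_j|-1$.

Apply Ramsey's theorem to these finitely many rules in succession, obtaining one infinite set that is monochromatic for all of them. For large $M$, the law in Step 3 has risk at least $\beta_n-3\eta$ for each such $n$. The resulting stream lies in $\mathcal L$ and has regret at least $\sum_j\sum_{n<|I_j|}\beta_n-3\eta T$. Letting $\eta\to0$ proves Theorem~\ref{thm:K}. \qed

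\end{document}
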